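\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bQ}{\overline Q}
\newcommand{\bW}{\overline W}
\newcommand{\bJ}{\overline J}
\newcommand{\bP}{\overline P}
\newcommand{\bF}{\overline F}
\newcommand{\bn}{\overline n}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Dst}{\mathfrak D^{\mathrm{st}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\DT}{\mathrm{DT}}
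\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Stability scattering diagrams and the monodromy of quiver coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Mandel and Qin related the stability scattering diagram of a quiver with
potential to that of a finite covering, assuming that the projective modules have
nice gradings. We compare the two diagrams for every covering. They agree modulo an
integer computed from the monodromy, and this integer is optimal. In particular,
they are equivalent for any deck group when the fundamental group of the quiver
with potential is locally indicable. We classify the coverings of quivers for which
the equivalence holds for all potentials. We also prove a conjectured covering
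formula for Donaldson--Thomas invariants under the optimal condition on the
monodromy. Both the equivalence and the formula fail for a double cover of the
Markov quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection*{Background}

Let $\bQ$ be a finite quiver without loops or oriented $2$-cycles, and let
$\pi:Q\to\bQ$ be the quotient by a free action of a finite group $\Pi$ of order $d$.
Let $\bW$ be a potential on $\bQ$ whose terms lift to closed paths, and let $W$ be
the sum of all the lifts. We call $\pi:(Q,W)\to(\bQ,\bW)$ a covering. The completed
Jacobian algebras $J$ and $\bJ$ have stability scattering diagrams $\Dst(J)$ and
$\Dst(\bJ)$ in the sense of Bridgeland \cite{Bri}. The first can be restricted to
the $\Pi$-fixed subspace, giving a diagram $\overline{\Dst(J)}$.

Chen, Mandel and Qin proved that $\overline{\Dst(J)}$ is equivalent to $\Dst(\bJ)$
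if every indecomposable projective $J$-module has a nice grading
\cite[Theorem 1.3]{CMQ}. They deduced the same for cyclic coverings with
non-wrapping potential \cite[Theorem 1.6]{CMQ}, and for iterations of these. This
allowed them to identify the stability scattering diagrams of once-punctured closed
surfaces.

\begin{quest}\label{q:one}
Does the equivalence hold for every covering? If not, what is the right hypothesis,
and how are the diagrams related without it?
\end{quest}

The same problem arises for Behrend-weighted invariants. For polynomial potentials,
let $\DT^n(\mu)\in\Q$ be the Joyce--Song invariant \cite{JS} of dimension vector $n$
and slope function $\mu$, and let $\langle\ ,\ \rangle$ be the Euler form. Aspman,
Closset, Furrer and Manschot \cite{ACFM} recently conjectured a covering formula for
the rational BPS invariants of abelian coverings. They derived it in several cases,
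including quivers without oriented cycles. In terms of Joyce--Song invariants, and
with our convention for the signs, it reads
\begin{equation}\label{eq:DT}
\DT^{\bn}_{\bQ,\bW}(\mu)=\frac1d\sum_{\pi(n)=\bn}
(-1)^{\langle\bn,\bn\rangle-\langle n,n\rangle}\,\DT^n_{Q,W}(\mu\circ\pi).
\end{equation}

\begin{quest}\label{q:two}
For which coverings is \eqref{eq:DT} true?
\end{quest}

\subsection*{Main Result}

Paths are composed from right to left. Label the sheets so that
$Q_0=\bQ_0\times\Pi$ and the lifts of an arrow $a:i\to j$ go from $(i,g)$ to
$(j,\omega(a)g)$. A \emph{refinement} of the covering consists of a group $G$,
possibly infinite, a homomorphism $\rho:G\to\Pi$, and a map $\deg:\bQ_1\to G$ with
$\rho\circ\deg=\omega$. We extend $\omega$ and $\deg$ multiplicatively to paths. The
refinement \emph{grades $\bW$} if every term of $\bW$ has degree $1$.

Such refinements always exist, since we may take $G=\Pi$. For connected $\bQ$ there
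is also a universal one. Its group is the fundamental group $\pi_1(\bQ,\bW)$ of the
complex obtained by gluing a disc to $\bQ$ along each term of $\bW$, and $\rho$ is
the monodromy of the covering. Define
\begin{equation}\label{eq:delta}
\delta(\rho)=\gcd\bigl\{\,|H^{\ab}| \;:\; H\le G\text{ finitely generated},\
H^{\ab}\text{ finite},\ \rho(H)\ne1\,\bigr\},
\end{equation}
with $\gcd\emptyset=0$. Recall that $G$ is \emph{locally indicable} if each of its
nontrivial finitely generated subgroups has infinite abelianization. In that case
$\delta(\rho)=0$ for every $\rho$. Examples are free groups, fundamental groups of
surfaces other than $\R\PP^2$, and torsion-free one-relator groups; see \cite{How}.

There is also a version for one projective module $\bP_k=\bJ e_k$ at a time. Let
$\mm$ be the arrow ideal. A refinement \emph{grades $\bP_k$} if, for each $l$, the
kernel of $\C\bQ e_k\to\bP_k/\mm^l\bP_k$ is spanned by homogeneous elements.
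Consider the elements $\deg(q)^{-1}\deg(p)$, where $p,q$ are paths from $k$ to a
common vertex which are nonzero in $\bP_k$. Define $\delta_k$ by \eqref{eq:delta},
using only the subgroups generated by finitely many such elements.

We call two scattering diagrams \emph{congruent modulo $m$} if their path-ordered
products have integer coefficients which agree modulo $m$; see \S\ref{sec:diagrams}.
Congruence modulo $0$ is equivalence.

\begin{thm}\label{thm:main}
Let $\pi:(Q,W)\to(\bQ,\bW)$ be any covering.
\begin{enumerate}
\item For every refinement which grades $\bW$, the diagrams $\overline{\Dst(J)}$ and
$\Dst(\bJ)$ are congruent modulo $\delta(\rho)$. In particular, they are equivalent
if $G$ is locally indicable.
\item More generally, choose for each $k\in\bQ_0$ a refinement which grades $\bP_k$.
Then the diagrams are congruent modulo $\gcd_k\delta_k$.
\end{enumerate}
\end{thm}

A non-wrapping potential gives a refinement with $G=\Z$. A nice grading gives one
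with $G=\Pi\times\Z$ and $\delta_k=0$ (Remark \ref{rem:nice}). So Theorem
\ref{thm:main} contains both theorems of \cite{CMQ} quoted above, and it applies
equally to non-solvable deck groups. Taking $G=\Pi$ shows that the diagrams are
always congruent modulo $p$ when $\Pi$ is a $p$-group.

The modulus cannot be improved for any $\rho$.

\begin{thm}\label{thm:sharp}
Let $\rho:G\to\Pi$ be any homomorphism from a group to a finite group. There is a
covering with cubic potential, graded by a refinement with homomorphism $\rho$, such
that $\overline{\Dst(J)}$ and $\Dst(\bJ)$ are congruent modulo $m$ only if $m$
divides $\delta(\rho)$. If $\rho$ is onto, then $Q$ can be taken connected.
\end{thm}

\begin{cor}\label{cor:space}
Let $\widetilde S\to S$ be a finite normal covering of connected manifolds, with
monodromy $\rho:\pi_1(S)\to\Pi$. Consider all quivers with potential $(\bQ,\bW)$
with a continuous map $\bQ\to S$ under which the terms of $\bW$ are contractible.
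The equivalence holds for all the induced coverings if and only if $\delta(\rho)=0$.
For a compact surface $S$, it holds for all $\widetilde S$ if and only if
$S\neq\R\PP^2$.
\end{cor}

The failure on $\R\PP^2$ is visible on the Markov quiver (Example \ref{eg:markov}).
It occurs even for the non-degenerate, Jacobi-finite potential of the once-punctured
torus. The example shows that \cite[Corollary 1.7]{CMQ}, which is stated for
arbitrary manifolds, needs a hypothesis on $\pi_1(S)$. The applications to
orientable surfaces in \cite{CMQ} are not affected.

For an individual potential the diagrams may agree although $\delta(\rho)\ne0$. Our
next result shows that they agree for all potentials only in the evident cases. With
Theorems \ref{thm:main} and \ref{thm:sharp}, it answers Question \ref{q:one}.

\begin{thm}\label{thm:all}
For a covering of quivers $\pi:Q\to\bQ$, the following are equivalent.
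\begin{enumerate}
\item $\overline{\Dst(J)}$ is equivalent to $\Dst(\bJ)$ for every potential $\bW$
whose terms lift to closed paths.
\item Every strongly connected component $C$ of $\bQ$ is either a single oriented
cycle, or is trivially covered, meaning that $\pi^{-1}(C)$ consists of $d$ disjoint
copies of $C$.
\end{enumerate}
\end{thm}

The answer to Question \ref{q:two} is governed by the same integer.

\begin{thm}\label{thm:DT}
Let $\rho:G\to\Pi$ be as in Theorem \ref{thm:sharp}. If $\delta(\rho)=0$, then
\eqref{eq:DT} holds for all $\bn$ and $\mu$, for every covering whose polynomial
potential is graded by a refinement with homomorphism $\rho$. If
$\delta(\rho)\neq0$, then \eqref{eq:DT} fails for some such covering.
\end{thm}

For the double cover of the Markov quiver, \eqref{eq:DT} fails at a primitive
dimension vector, for any choice of signs (Example \ref{eg:markovDT}).

Torus localization of quiver Grassmannians and quiver moduli was developed by Cerulli
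Irelli \cite{CI}, Haupt \cite{Hau} and Weist \cite{Wei}. Iterating it handles
coverings with free or free abelian group, and \cite{CMQ} builds on Haupt's gradings.
We replace the global torus by groups which vary from stratum to stratum. Each cyclic
module determines a finitely generated subgroup $H\le G$, and $\Hom(H,\C^*)$ acts
freely on the modules with a given $H$. We describe these strata in the charts of
Reineke \cite{Rei} and Engel--Reineke \cite{ER}. The passage from Euler
characteristics to scattering diagrams follows \cite{CMQ}.

\section{Scattering Diagrams}\label{sec:diagrams}

\subsection*{Lie algebras}

For dimension vectors of $Q$, put
$\langle n,n'\rangle=\sum_i n_in'_i-\sum_a n_{s(a)}n'_{t(a)}$ and
$\{n,n'\}=\langle n,n'\rangle-\langle n',n\rangle$. Take variables $z_i,y_i$ for
$i\in Q_0$. Each $n\ne0$ defines a derivation of $\Q[z^{\pm1}][[y]]$ by
\[
D_n(z^my^{n'})=(m\cdot n+\{n,n'\})\,z^my^{n+n'} .
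\]
We have $[D_n,D_{n'}]=\{n,n'\}D_{n+n'}$. Let $\mathfrak g$ be the Lie algebra of
formal sums $\sum c_nD_n$. Scattering diagrams live in $\R^{Q_0}$ and take values in
the group of automorphisms $\exp\mathfrak g$. This is the faithful action given by
principal coefficients. Every $D_n$ kills $y_j\prod_iz_i^{-\{e_i,e_j\}}$, so an
element of $\exp\mathfrak g$ is determined by its values on the $z_i$.

\subsection*{Stability Scattering Diagrams}

We need only the following two facts.
\begin{itemize}
\item[(S1)] A consistent scattering diagram is determined up to equivalence by its
path-ordered product $\Theta$ from the positive to the negative chamber. To any
finite order, a generic $\theta\in\R^{Q_0}$ gives a unique factorization
$\Theta=\Theta^\theta_+\Theta^\theta_-$ with $\log\Theta_\pm^\theta$ supported where
$\pm\theta\cdot n>0$. The product along a path from $\theta_1$ to $\theta_2$ is
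$\Theta_-^{\theta_2}(\Theta_-^{\theta_1})^{-1}$. See \cite[\S3]{Bri}.
\item[(S2)] For $\Dst(J)$ we have $\Theta(z_k)=z_kF_k$, where
\[
F_k=\sum_n\chi\bigl(\Quot^{\mathrm{nilp}}_n(P_k)\bigr)\,y^n
\]
and $\Quot^{\mathrm{nilp}}_n(P_k)$ is the variety of $n$-dimensional nilpotent
quotients of $P_k=Je_k$. See \cite[Theorem 1.4]{Bri} and
\cite[Lemma 2.3, Remark 2.4]{CMQ}.
\end{itemize}
Throughout, $\chi$ is the compactly supported Euler characteristic. We write
$\overline\Theta$ and $\bF_k$ for the corresponding data of $(\bQ,\bW)$.

\subsection*{Restriction}

Let $\pi$ also denote the ring homomorphism $z_i\mapsto z_{\pi(i)}$,
$y_i\mapsto y_{\pi(i)}$. For $\Pi$-invariant $\xi=\sum c_nD_n$, put
$\res(\xi)=\frac1d\sum c_nD_{\pi(n)}$ and $\res(\exp\xi)=\exp\res(\xi)$. The
restriction $\overline{\Dst(J)}$ is the consistent diagram whose product from the
positive to the negative chamber is $\res(\Theta)$; see \cite[\S A.3]{MQ} and
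\cite[\S3]{CMQ}. In those papers the factor $1/d$ is absorbed in the multipliers of
the seed. The following lemma is used there, and a form of it appears in \cite{ACFM}.

\begin{lem}\label{lem:res}
For $\Pi$-invariant $\xi\in\mathfrak g$ we have $\pi\circ\xi=\res(\xi)\circ\pi$.
Hence $\res$ is a homomorphism on invariant elements, and
$\res(\Theta)(z_{\pi(k)})=z_{\pi(k)}\,\pi(F_k)$.
\end{lem}

\begin{proof}
For fixed $\bn$, the vector $\sum_{\pi(n)=\bn}c_nn$ is $\Pi$-invariant. Its $i$-th
entry is therefore $\frac1d\bn_{\pi(i)}\sum_{\pi(n)=\bn}c_n$. This gives the identity
on $z_i$. It also gives it on $y_j$, because the sum of $\{e_i,e_j\}$ over a fiber of
$\pi$ is $\{e_{\pi(i)},e_{\pi(j)}\}$. Both sides are derivations along $\pi$, so they
are equal. The other claims follow because $\pi$ is surjective.
\end{proof}

In particular, $\pi(F_k)$ depends only on $\pi(k)$. From now on $k$ denotes a vertex
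of $\bQ$, and we abbreviate $P_{(k,1)}$ and $F_{(k,1)}$ to $P_k$ and $F_k$.

\begin{lem}\label{lem:cong}
The diagrams $\overline{\Dst(J)}$ and $\Dst(\bJ)$ are congruent modulo $m$ if and
only if $\pi(F_k)\equiv\bF_k\pmod m$ for all $k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:res}, the congruences of series say that $\res(\Theta)$ and
$\overline\Theta$ agree modulo $m$. It remains to pass to the other path-ordered
products.

Work to a fixed order in $y$ and take a generic $\theta$. For a commutative ring $R$,
consider the group of automorphisms which multiply each $z_i$ and each $y_i$ by a
series in $R[[y]]$ with constant term $1$. It has two subgroups, with trivial
intersection, in which the nonconstant monomials $y^n$ of these series satisfy
$\theta\cdot n>0$ and $\theta\cdot n<0$ respectively. An element which is trivial
below degree $j$ is central up to degree $j$, and multiplying by it just adds its
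coefficients in degree $j$. By induction on $j$, every element is thus uniquely a
product of elements of the two subgroups.

This factorization commutes with change of ring. Comparing $R=\Z$ with $R=\Q$ shows
that the factors in (S1) are integral for both diagrams. Comparing $R=\Z$ with
$R=\Z/m$ shows that they are congruent.
\end{proof}

\section{Covering of Representations}\label{sec:reps}

Fix $k\in\bQ_0$, a dimension vector $\bn\ne0$, and a refinement $(G,\rho,\deg)$. The
three lemmas of this section are also valid for quivers with loops.

\subsection*{Noncommutative Hilbert schemes}

Let $L=\C\bQ e_k$, and let $\cH=\cH_{\bn}$ be the variety of submodules $I\subset L$
with $\dim L/I=\bn$. It is smooth, of dimension $\bn_k-\langle\bn,\bn\rangle$ if
nonempty, and it has the following finite atlas \cite{Rei,ER}.

A \emph{tree} is a finite set $T$ of paths from $k$ which is closed under taking
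initial subpaths. Let $U_T\subset\cH$ be the open set where $T$ is a basis of $L/I$.
For each path $p=ap'\notin T$, with $a$ an arrow and $p'\in T$, write
\[
p\equiv\sum_q c_{p,q}\,q \pmod I,
\]
where $q$ runs over the paths in $T$ with the same endpoint as $p$. The $c_{p,q}$
identify a nonempty $U_T$ with an affine space, and the elements $p-\sum_qc_{p,q}q$
generate $I$. The sets $U_T$ cover $\cH$.

\subsection*{The subgroup attached to a cyclic module}

For a subgroup $H\le G$ and a coset $C\in G/H$, let $L_C$ be the span of the paths
with degree in $C$. Then $L=\bigoplus_CL_C$, and an arrow $a$ maps $L_C$ to
$L_{\deg(a)C}$. We say that $I$ is \emph{$H$-split} if $I=\bigoplus_C(I\cap L_C)$.
For $I\in U_T$, define the finitely generated group
\[
H(I)=\bigl\langle\,\deg(q)^{-1}\deg(p)\;:\;c_{p,q}\ne0\,\bigr\rangle\le G .
\]

\begin{lem}\label{lem:hol}
The submodule $I$ is $H$-split if and only if $H(I)\le H$. In particular, $H(I)$ does
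not depend on $T$.
\end{lem}

\begin{proof}
If $H(I)\le H$, then each generator $p-\sum_qc_{p,q}q$ lies in a single $L_C$, so $I$
is $H$-split. Conversely, if $I$ is $H$-split, then $L/I$ is graded by $G/H$ and $T$
is a homogeneous basis. So $c_{p,q}\ne0$ forces $\deg(p)H=\deg(q)H$.
\end{proof}

Put $Y_H=\{I:H(I)\le H\}$ and $Z_H=\{I:H(I)=H\}$. In each chart, $Y_H$ is a
coordinate subspace. Only finitely many $Z_H$ are nonempty, and they partition $\cH$
into locally closed subsets.

Let $H^\vee=\Hom(H,\C^*)$, and choose a representative $s_C$ of each coset. For
$\psi\in H^\vee$, let $\tau_\psi$ be the linear automorphism of $L$ which multiplies
a path of degree $s_Ch$, with $h\in H$, by $\psi(h)^{-1}$.

\begin{lem}\label{lem:action}
The maps $I\mapsto\tau_\psi(I)$ define an action of $H^\vee$ on $Y_H$. It preserves
each $Y_H\cap U_T$, where it is given by
\begin{equation}\label{eq:action}
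c_{p,q}\longmapsto\psi\bigl(\deg(q)^{-1}\deg(p)\bigr)\,c_{p,q}.
\end{equation}
It preserves $Z_H$ and is free on it.
\end{lem}

\begin{proof}
Let $a$ be an arrow and $C$ a coset. Write $\deg(a)s_C=s_{C'}h'$ with $h'\in H$. For
$v\in L_C$ we have $a\,\tau_\psi(v)=\psi(h')\,\tau_\psi(av)$. An $H$-split submodule
is spanned by such vectors $v$, so its image is again an $H$-split submodule.
Applying $\tau_\psi$ to $p-\sum_qc_{p,q}q$ gives \eqref{eq:action}. The set of
nonzero coordinates is unchanged, so $Z_H$ is preserved. If $\psi$ fixes $I$, then
$\psi$ is trivial on the generators of $H(I)$, which proves freeness.
\end{proof}

\subsection*{Euler characteristics}

Let $K=\ker\rho$. We call the points of $Y_K$ \emph{liftable}. They are the
submodules which are homogeneous for $\omega$.

\begin{lem}\label{lem:lift}
Lifting paths identifies $\bP_k$ with $P_k$. It identifies $Y_K$ with the disjoint
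union of the Hilbert schemes $\cH_n$ of $Q$ at $(k,1)$, over all $n$ with
$\pi(n)=\bn$. Consequently, the coefficient of $y^{\bn}$ in $\bF_k-\pi(F_k)$ is
$\chi(X\setminus Y_K)$, where $X=\Quot^{\mathrm{nilp}}_{\bn}(\bP_k)$.
\end{lem}

\begin{proof}
A path $p$ from $k$ has a unique lift from $(k,1)$, which ends at $(t(p),\omega(p))$.
This identifies $L$ with $\C Qe_{(k,1)}$. A $\C\bQ$-submodule is a $\C Q$-submodule
exactly when it is stable under the vertex idempotents of $Q$, that is, when it is
liftable. The charts for $Q$ are the nonempty sets $Y_K\cap U_T$.

Since the terms of $\bW$ lift to closed paths, the lift of $\partial_a\bW$ from a
vertex $j$ is $\partial_{\tilde a}W$, where $\tilde a$ is the lift of $a$ ending at
$j$. So the Jacobian relations correspond, and $\bP_k=P_k$; this is also shown in
\cite[\S4]{CMQ}. Lengths of paths are preserved, so nilpotent quotients correspond as
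well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove (2). Use the refinement chosen for $k$, and fix
$l\ge\sum_i\bn_i$. A nilpotent module of dimension $\bn$ is killed by $\mm^l$. Hence
\[
X=\{I\in\cH: I\supset I_0\},\qquad I_0=\ker\bigl(L\to\bP_k/\mm^l\bP_k\bigr).
\]
By assumption, $I_0$ is spanned by homogeneous elements. These are eigenvectors of
every $\tau_\psi$, so $\tau_\psi(I_0)=I_0$. By Lemma \ref{lem:action}, the group
$H^\vee$ acts freely on $X\cap Z_H$.

If $H^{\ab}$ is finite, it follows that $|H^\vee|=|H^{\ab}|$ divides
$\chi(X\cap Z_H)$. If $H^{\ab}$ is infinite and $Z_H\neq\emptyset$, then $H^\vee$
contains $\C^*$. It thus has finite subgroups of every order, and
$\chi(X\cap Z_H)=0$.

By Lemma \ref{lem:lift}, the coefficient of $y^{\bn}$ in $\bF_k-\pi(F_k)$ is
\[
\sum_{\rho(H)\ne1}\chi(X\cap Z_H).
\]
If $I\in X\cap U_T$ and $c_{p,q}\neq0$, then $p$ and $q$ are nonzero in $L/I$, and
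hence in $\bP_k$. So every $H$ with a nonzero contribution occurs in the definition
of $\delta_k$. The sum is therefore divisible by $\delta_k$, and Lemma \ref{lem:cong}
gives (2).

If a refinement grades $\bW$, then $\partial_a\bW$ is homogeneous of degree
$\deg(a)^{-1}$, so the refinement grades every $\bP_k$. Since $\delta(\rho)$ divides
every $\delta_k$, (1) follows.
\end{proof}

\begin{rem}\label{rem:nice}
A nice grading of $P_k$ is an integer-valued function $\partial$ on the vertices in
the support of $P_k$ with two properties. It is injective on each fiber of $\pi$, and
for arrows $a$ acting nontrivially on $P_k$ the number
$\partial(t(a))-\partial(s(a))$ depends only on $\pi(a)$. Call this number
$\partial(\pi(a))$, and let $\partial$ be $0$ on the remaining arrows of $\bQ$.

Take $G=\Pi\times\Z$ and $\deg=(\omega,\partial)$. A path which is nonzero in $P_k$
and ends at $(i,g)$ has degree $(g,\partial(i,g)-\partial(k,1))$. This depends only
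on its endpoint in $Q$, so the refinement grades $\bP_k$. By injectivity on fibers,
each element $\deg(q)^{-1}\deg(p)$ in the definition of $\delta_k$ is trivial or has
nonzero image in $\Z$. Hence $\delta_k=0$, and we recover \cite[Theorem 1.3]{CMQ}.
\end{rem}

\section{Optimality and Applications to Surfaces}\label{sec:sharp}

\subsection*{Quivers with three vertices}

Suppose that $\bQ$ has vertices $i_0,i_1,i_2$ and three families of arrows,
\[
a_\bullet:i_0\to i_1,\qquad b_\bullet:i_1\to i_2,\qquad c_\bullet:i_2\to i_0 .
\]
Let $\bW=\sum_Rc_R\,f_R(a,b)$, with each $f_R$ bilinear. Take $k=i_0$ and
$\bn=(1,1,1)$. In a cyclic module of this dimension the vectors $a$ and $b$ are
nonzero, and the module is nilpotent exactly when $c=0$. Therefore
\begin{equation}\label{eq:thin}
\Quot^{\mathrm{nilp}}_{\bn}(\bP_k)=\{([a],[b]) : f_R(a,b)=0\text{ for all }R\},
\end{equation}
a subvariety of a product of two projective spaces. By Lemma \ref{lem:hol}, a point
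is liftable exactly when $\omega$ is constant on the support of $a$ and on the
support of $b$.

\begin{eg}[The Markov quiver]\label{eg:markov}
Take arrows $a_j,b_j,c_j$ for $j\in\Pi=\Z/2$, let $\omega$ be the subscript, and put
\[
\bW=c_0(b_0a_0+b_1a_1)+c_1(b_0a_1+b_1a_0)=\tfrac12(c_+b_+a_++c_-b_-a_-),
\]
where $a_\pm=a_0\pm a_1$, and likewise for $b$ and $c$. Then $Q$ is the
$1$-skeleton of the octahedron, $W$ is the sum of its eight faces, and $\Pi$ acts by
the antipodal map. So $\bQ$ is embedded in $\R\PP^2$, the terms of $\bW$ bound
triangles, and $\pi$ is induced by $S^2\to\R\PP^2$.

The variety \eqref{eq:thin} consists of the two points $([1:\pm1],[1:\mp1])$, and
neither is liftable. The coefficient of $y^{(1,1,1)}$ is thus $2$ in $\bF_k$ and $0$
in $\pi(F_k)$. The diagrams are congruent modulo $2$, but they are not equivalent.

Now let $u=c_-b_+a_-c_+b_-a_+$. Exchanging $+$ and $-$ gives a cyclic rotation $u'$
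of $u$. Hence $u$ is cyclically equivalent to $\frac12(u+u')$, in which every term
has an even number of subscripts $1$. Adding a nonzero multiple of this element to
$\bW$ changes neither \eqref{eq:thin} nor the conclusion. Up to rescaling arrows, the
result is Labardini-Fragoso's potential for the once-punctured torus. It is
non-degenerate \cite{Lab} and has a finite-dimensional Jacobian algebra \cite{Lad}.
\end{eg}

\subsection*{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:space}}

\begin{lem}\label{lem:ball}
A finitely generated group $H$ has a finite generating set $A\ni1$ with the following
property. Every map $\alpha:A\to\C^*$ satisfying $\alpha(hg)=\alpha(h)\alpha(g)$ for
all $g,h,hg\in A$ extends to a character of $H$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finite generating set. The kernel of $\Z^\Sigma\to H^{\ab}$ is
generated by the images of finitely many words in $\Sigma^{\pm1}$ which are trivial
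in $H$. Choose $l\ge1$ at least as large as their lengths, and let $A$ be the ball of
radius $l$. Any $\alpha$ as in the statement has $\alpha(1)=1$ and
$\alpha(s^{-1})=\alpha(s)^{-1}$, and it is multiplicative on words of length at most
$l$. So $\alpha|_\Sigma$ kills the chosen words. It therefore defines a character of
$H$, which agrees with $\alpha$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
There is nothing to prove if $\delta(\rho)=0$. Let $H$ be a subgroup occurring in
\eqref{eq:delta}, and choose $A$ by Lemma \ref{lem:ball}. For subsets
$A',B'\subset A$, form the three-vertex quiver with the following arrows:
\begin{itemize}
\item $a_g$ of degree $g$, for each $g\in A'$;
\item $b_h$ of degree $h$, for each $h\in B'$;
\item $c_R$ of degree $(hg)^{-1}$, for each $R=(h,g,h',g')\in A^4$ with $hg=h'g'$.
\end{itemize}
Give it the potential $\sum_Rc_R(b_ha_g-b_{h'}a_{g'})$, reading missing arrows as
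$0$. Every term has degree $1$, and $\omega=\rho\circ\deg$ defines a covering.

Let $\Delta(A',B')$ be the coefficient of $y^{(1,1,1)}$ in $\bF_k-\pi(F_k)$. Let $E$
be the set of non-liftable points of \eqref{eq:thin} for $A'=B'=A$. By Lemma
\ref{lem:lift}, $\Delta(A',B')$ is the Euler characteristic of the part of $E$ where
$a$ is supported in $A'$ and $b$ in $B'$. Inclusion--exclusion gives
\[
\sum_{A',B'}(-1)^{|A\setminus A'|+|A\setminus B'|}\Delta(A',B')=\chi(E^\circ),
\]
where $E^\circ\subset E$ is the part where all coordinates are nonzero.

Consider a point of \eqref{eq:thin} with all coordinates nonzero, and normalize
$a_1=b_1=1$. The relations $b_ga_1=b_1a_g$ give $b=a$. The relations
$b_ha_g=b_1a_{hg}$ then show that $a$ is the restriction of a character of $H$.
Conversely, every character satisfies all the relations. None of these points is
liftable, since $\rho$ is not constant on $A$. Thus $\chi(E^\circ)=|H^{\ab}|$, and
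any common divisor of the numbers $\Delta(A',B')$ divides $|H^{\ab}|$.

The gcd in \eqref{eq:delta} is attained by finitely many subgroups $H$. By Lemma
\ref{lem:cong}, the disjoint union of the corresponding quivers with potential has
the required property.

If $\rho$ is onto, add a new sink. Join every old vertex to it by $d$ arrows whose
degrees represent $G/K$. This makes $Q$ connected and does not change the
coefficients just computed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
Given a map $\bQ\to S$, join the image of each vertex to the base point. This defines
$\deg:\bQ_1\to\pi_1(S)$, which is a refinement of the induced covering and grades
$\bW$. Conversely, any such refinement comes from a map which sends the vertices to
the base point and the arrows to suitable loops. The first claim now follows from
Theorems \ref{thm:main} and \ref{thm:sharp}.

Let $S\ne\R\PP^2$ be a compact surface. A nontrivial subgroup of $\pi_1(S)$ is either
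free or the group of a closed surface with $\chi\le0$. So $\pi_1(S)$ is locally
indicable. The case $S=\R\PP^2$ is Example \ref{eg:markov}.
\end{proof}

\section{Coverings with arbitrary potentials}\label{sec:all}

We reduce Theorem \ref{thm:all} to the quiver with two loops. The first step uses a
version of Reineke's functional equation \cite{Rei}.

\subsection*{Deleting arrows}

\begin{lem}\label{lem:delete}
Let $\Sigma$ be a set of arrows of $\bQ$ which do not occur in $\bW$. Deleting
$\Sigma$ and its lifts does not affect whether $\overline{\Dst(J)}$ and $\Dst(\bJ)$
are equivalent.
\end{lem}

\begin{proof}
Use primes for the data after deletion. We claim that
\begin{equation}\label{eq:func}
\bF_k(y)=\bF'_k(y'),\qquad
y'_i=y_i\prod_{a\in\Sigma,\ s(a)=i}\bF_{t(a)}(y).
\end{equation}
Let $\C^*$ scale the arrows in $\Sigma$. To compute $\bF_k$, it suffices to count the
fixed quotients $V$, which are those graded by the number of arrows from $\Sigma$.

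The part $V^0$ of degree $0$ is a nilpotent quotient of $\bP'_k$. The part of positive
degree is a $\bJ$-module generated by the images of the maps $a$ on $V^0_{s(a)}$,
for $a\in\Sigma$. No relation involves these maps. So for fixed $V^0$, the modules
$V$ correspond to the graded nilpotent quotients of
\[
\bigoplus_{a\in\Sigma}\bP_{t(a)}\otimes V^0_{s(a)} .
\]
By $\C^*$-localization, we may count all nilpotent quotients of this sum instead.
Scaling the indecomposable summands independently shows that their generating series
is $\prod_{a}\bF_{t(a)}^{\dim V^0_{s(a)}}$. Integrating over $V^0$ proves
\eqref{eq:func}.

The same argument applies to $Q$. After applying $\pi$, it gives \eqref{eq:func} with
$\pi(F)$ and $\pi(F')$ in place of $\bF$ and $\bF'$. These equations determine the
unprimed series from the primed ones, order by order. They also determine the primed
series from the unprimed ones, since $y\mapsto y'$ is invertible. Now apply Lemma
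\ref{lem:cong}.
\end{proof}

\subsection*{Two loops}

\begin{prop}\label{prop:loops}
Consider the quiver with one vertex and two loops $\alpha,\beta$. Let
$\omega(\alpha),\omega(\beta)\in\Pi$, with $\omega(\alpha)\ne1$. There are an integer
$N$ and a polynomial potential, with $\omega=1$ on each term, for which the
non-liftable points of $\Quot_N^{\mathrm{nilp}}(\bP)$ have nonzero Euler
characteristic.
\end{prop}

\begin{proof}
Since $\omega(\alpha)\ne1$, we can choose $m\in\{1,2\}$ with
$\omega(\beta)\neq\omega(\alpha)^m$. Choose a multiple $r\ge3$ of $d$ and a prime
$p>1+(r-1)^r$, and put $N=rp$. For $\varepsilon\in\{0,1\}$, let
\[
\bW_\varepsilon=\varepsilon\,\alpha^N+w,\qquad
w=(\beta\alpha^{r-m})^r\,\alpha^{N-r^2}.
\]
Since $d$ divides $r$, we have $\omega(\alpha^N)=\omega(w)=1$. Let
$\Delta_\varepsilon$ be the Euler characteristic in the statement for
$\bW_\varepsilon$. We will show that $\Delta_1\ne\Delta_0$.

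\emph{Step 1: localization.}
Give $\alpha$ weight $1$ and $\beta$ weight $m$. Both potentials are homogeneous of
weight $N$, and the resulting $\C^*$-action preserves liftability. So we need only
count the quotients which are graded by weight.

Write $A,B$ for the actions of $\alpha,\beta$. Where $A^{N-1}=0$, the Jacobian
relations do not depend on $\varepsilon$, so this locus does not contribute to
$\Delta_1-\Delta_0$. If $A^{N-1}\neq0$, then the module has one basis vector in each
of $N$ consecutive weights, and its generator $v_0$ has the lowest weight. Thus
$v_j=A^jv_0$, for $0\le j<N$, is a basis, and
\[
Bv_j=t_jv_{j+m}\quad(0\le j<N-m),\qquad Bv_j=0\quad(j\geq N-m).
\]
These cyclic modules are parametrized by $t\in\C^{N-m}$. By Lemma \ref{lem:hol} and
the choice of $m$, only $t=0$ is liftable.

Let $R_\varepsilon\subset\C^{N-m}$ be the locus where the relations of
$\bW_\varepsilon$ hold. Every term of $\partial_\alpha w$ and $\partial_\beta w$
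contains $\beta$, so $0\in R_0$ and $0\notin R_1$. Hence
\begin{equation}\label{eq:step1}
\Delta_1-\Delta_0=\chi(R_1)-\chi(R_0)+1.
\end{equation}

\emph{Step 2: passing to a hypersurface.}
Introduce further variables $t_{N-m},\dots,t_{N-1}$, and read subscripts modulo $N$.
Put $\widehat Av_j=v_{j+1}$ and $\widehat Bv_j=t_jv_{j+m}$ for all $j$. Then
\[
\tr\bW_\varepsilon(\widehat A,\widehat B)=\varepsilon N+h(t),\qquad
h(t)=\sum_{j\in\Z/N}t_j\,t_{j+r}\cdots t_{j+(r-1)r}.
\]
The differences $\widehat A-A$ and $\widehat B-B$ consist of the matrix entries which
wrap around $\Z/N$. Since $\bW_\varepsilon$ has weight $N$, each term of the trace
uses exactly one such entry. Therefore
\begin{align*}
\varepsilon N+h
&=\tr\bigl((\widehat A-A)\,\partial_\alpha\bW_\varepsilon(A,B)\bigr)
+\tr\bigl((\widehat B-B)\,\partial_\beta\bW_\varepsilon(A,B)\bigr)\\
&=(\varepsilon N+g_0)+\sum_{j=1}^mt_{N-j}\,g_j ,
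\end{align*}
where $g_0,\dots,g_m$ are polynomials on $\C^{N-m}$ which do not depend on
$\varepsilon$.

The operator $\partial_\alpha\bW_\varepsilon(A,B)$ has weight $N-1$, so its only
possibly nonzero entry is $\varepsilon N+g_0$. The operator
$\partial_\beta\bW_\varepsilon(A,B)$ has weight $N-m$, so its only possibly nonzero
entries are $g_1,\dots,g_m$. Thus $R_\varepsilon$ is the common zero set of these
$m+1$ polynomials.

Project $\{h=-\varepsilon N\}\subset\C^N$ to $\C^{N-m}$. The fiber is $\C^m$ over
$R_\varepsilon$, an affine hyperplane where $(g_1,\dots,g_m)\ne0$, and empty
elsewhere. Hence $\chi\{h=-\varepsilon N\}-\chi(R_\varepsilon)$ does not depend on
$\varepsilon$. The cone $\{h=0\}$ has Euler characteristic $1$, so \eqref{eq:step1}
becomes
\[
\Delta_1-\Delta_0=\chi\{h=-N\}.
\]

\emph{Step 3: cyclic symmetry.}
The shift $t_j\mapsto t_{j+r}$ has order $p$ and preserves $h$. Its fixed locus in
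$\{h=-N\}$ is the Fermat hypersurface $t_0^r+\dots+t_{r-1}^r=-r$ in $\C^r$. This is
homotopy equivalent to a wedge of $(r-1)^r$ spheres of dimension $r-1$. Hence
\[
\Delta_1-\Delta_0\equiv1-(1-r)^r\pmod p .
\]
The right side is nonzero, and its absolute value is less than $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Assume (2). Arrows between different strongly connected components do not occur in
$\bW$. By Lemma \ref{lem:delete} we may delete them and treat each component
separately. For a trivial covering, the equality $\pi(F_k)=\bF_k$ is clear. For an
oriented cycle, the kernel of a nilpotent quotient of $L$ is spanned by all paths of
at least some given length. So every such quotient is liftable, and Lemma
\ref{lem:lift} gives $\pi(F_k)=\bF_k$.

Now suppose that some component $C$ is neither a cycle nor trivially covered. Then
$C$ contains a simple oriented cycle $C_0$ with $\omega\ne1$. Indeed, otherwise
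$\omega$ would be trivial on all closed paths in $C$. By strong connectedness, it
would then agree on paths with the same endpoints, and lifting the paths from one
vertex would trivialize the covering.

Since $C\ne C_0$, some arrow of $C$ outside $C_0$ starts on $C_0$. Extend it by a
shortest path back to $C_0$, and call the resulting path $\gamma$ and its endpoint
$k$. We will choose a potential supported on $C_0\cup\gamma$. By Lemma
\ref{lem:delete}, we may thus assume that $\bQ=C_0\cup\gamma$.

In this quiver, $k$ has two incoming arrows and every other vertex has one. Let
$\alpha$ be the cycle $C_0$ based at $k$. Let $\beta$ be the closed path which follows
$C_0$ from $k$ to the start of $\gamma$, and then follows $\gamma$. Every closed path
at $k$ is uniquely a word in $\alpha$ and $\beta$. Take $N$ and
$\bW=\bW(\alpha,\beta)$ from Proposition \ref{prop:loops}, and put $\bn=(N,\dots,N)$.

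Let $V$ be an $\bn$-dimensional quotient of $L$. The arrow into any vertex other than
$k$ acts surjectively on $V$, hence bijectively. So $V\mapsto V_k$ identifies
$\cH_{\bn}$ with the Hilbert scheme $\cH_N$ of the two-loop quiver. This preserves
nilpotency and liftability.

It also preserves the Jacobian relations. Write $\alpha=au$ and $\beta=bu'$, where
$a,b$ are the two arrows into $k$. Then $\partial_a\bW=u\,\partial_\alpha\bW$ and
$\partial_b\bW=u'\,\partial_\beta\bW$, and $u,u'$ act invertibly. By the chain rule,
the other cyclic derivatives lie in the ideal generated by $\partial_\alpha\bW$ and
$\partial_\beta\bW$.

Lemma \ref{lem:lift} and Proposition \ref{prop:loops} now show that the coefficient
of $y^{\bn}$ in $\bF_k-\pi(F_k)$ is nonzero. So (1) fails.
\end{proof}

\section{Donaldson--Thomas invariants}\label{sec:DT}

In this section the potentials are polynomial, and modules need not be nilpotent.

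\subsection*{Weighted generating series}

A slope function has the form $\mu(n)=\zeta\cdot n/\sum_in_i$. For $s\in\R$, put
\[
\Theta_s(\mu)=\exp\sum_{\mu(n)=s}(-1)^{1-\langle n,n\rangle}\,\DT^n(\mu)\,D_n .
\]
We use two results of Joyce and Song. They are rewritten here by the substitution
$\lambda^n\mapsto(-1)^{\langle n,n\rangle}D_n$, which removes the signs from the Lie
bracket of \cite{JS}.
\begin{itemize}
\item[(D1)] The product $\Theta^{\DT}$ of the $\Theta_s(\mu)$, ordered by slope, does
not depend on $\mu$ \cite[Theorems 7.14 and 7.17]{JS}.
\item[(D2)] We have $\Theta^{\DT}(z_k)=z_kF^{\DT}_k$, where
\[
F_k^{\DT}=\sum_n(-1)^{\dim\cH_n}\,\chi\bigl(\Crit(f),\nu\bigr)\,y^n .
\]
Here $f$ is the trace of the potential on $\cH_n$, and $\nu$ is the Behrend function
of its critical locus. This is \cite[Theorem 7.23]{JS} for $\mu=0$.
\end{itemize}

\begin{lem}\label{lem:DTred}
Formula \eqref{eq:DT} holds for all $\bn$ and $\mu$ if and only if
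$\pi(F^{\DT}_k)=\bF^{\DT}_k$ for all $k$.
\end{lem}

\begin{proof}
The elements $\Theta_s(\mu\circ\pi)$ are $\Pi$-invariant. Formula \eqref{eq:DT} says
that $\res$ maps them to the elements $\overline\Theta_s(\mu)$. The map $\res$ is a
homomorphism which preserves slopes, and factorization by slope is unique. By (D1),
the formula is therefore equivalent to
$\res(\Theta^{\DT})=\overline\Theta{}^{\DT}$. Now use (D2) and Lemma \ref{lem:res}.
\end{proof}

\subsection*{Vanishing cycles}

The group $H^\vee$ acts only on $Y_H$, and not on a neighborhood of it. So it need
not preserve the Behrend function. We deal with this by stratifying the Milnor fibers
as well.

For a locally closed subset $Z\subset\cH$ and a point $I\in\cH$, put
\[
\phi_Z(I)=1_Z(I)-\chi\bigl(Z\cap B_\epsilon(I)\cap f^{-1}(f(I)+\eta)\bigr),
\qquad 0<\eta\ll\epsilon\ll1,
\]
where $B_\epsilon(I)$ is a closed ball in a chart. This is the vanishing cycle
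function of $1_Z$; see \cite{Sch}. It is constructible, independent of the chart, and
additive in $Z$. It is supported on the closure of $Z$, and it can be computed inside
any closed subvariety containing $Z$. If $Z$ is smooth and closed, then $\phi_Z$ is
$(-1)^{\dim Z}$ times the Behrend function of $\Crit(f|_Z)$, extended by zero
\cite[\S1]{Beh}.

\begin{prop}\label{prop:DTcong}
If a refinement grades $\bW$, then
$\pi(F_k^{\DT})\equiv\bF_k^{\DT}\pmod{\delta(\rho)}$ for all $k$.
\end{prop}

\begin{proof}
Under the identification of Lemma \ref{lem:lift}, the restriction of $f=\tr\bW$ to
$Y_K$ is $\tr W$. So the coefficient of $y^{\bn}$ in $\bF_k^{\DT}-\pi(F^{\DT}_k)$ is
\[
\int(\phi_{\cH}-\phi_{Y_K})\,d\chi=\sum_{\rho(H)\ne1}\int\phi_{Z_H}\,d\chi .
\]
As in the proof of Theorem \ref{thm:main}, it suffices to show that
$\int\phi_{Z_H}\,d\chi$ is divisible by $|\Gamma|$ for every finite subgroup
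$\Gamma\le H^\vee$.

Each term of $\bW$ has degree $1$, so multiplication by it commutes with $\tau_\psi$.
Hence $\Gamma$ preserves the restriction of $f$ to $Y_H$. It also preserves $Z_H$, so
$\phi_{Z_H}$ is a $\Gamma$-invariant function on $Y_H$.

Let $I\in Y_H$ have stabilizer $\Gamma_I$. We claim that $|\Gamma_I|$ divides
$\phi_{Z_H}(I)$. We may assume $\Gamma_I\ne1$, and then $I\notin Z_H$. By
\eqref{eq:action}, $\Gamma_I$ acts on a chart of $Y_H$ by unitary diagonal matrices,
so it preserves the balls centered at $I$. It therefore acts freely on the
semialgebraic set $Z_H\cap B_\epsilon(I)\cap f^{-1}(f(I)+\eta)$. This proves the
claim.

Now partition $Y_H$ according to the stabilizer and the value of $\phi_{Z_H}$. The
abelian group $\Gamma/\Gamma'$ acts freely on a piece with stabilizer $\Gamma'$. So
the Euler characteristic of the piece is divisible by $|\Gamma/\Gamma'|$, while the
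value on it is divisible by $|\Gamma'|$. Each piece thus contributes a multiple of
$|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DT}]
If $\delta(\rho)=0$, combine Proposition \ref{prop:DTcong} with Lemma
\ref{lem:DTred}.

If $\delta(\rho)\ne0$, the proof of Theorem \ref{thm:sharp} gives a three-vertex
quiver with $\Delta(A',B')\ne0$. For $\bn=(1,1,1)$, the variety $\cH$ is a vector
bundle over the product of projective spaces in \eqref{eq:thin}, with fiber
coordinates $c_R$. The function $f=\sum_Rc_Rf_R$ is linear on the fibers.

For such a function, dimensional reduction \cite[Theorem A.1]{Dav}, applied over open
sets which trivialize the bundle, shows that $\int\phi_{\cH}\,d\chi$ is the Euler
characteristic of the common zero set of the $f_R$ in the base. So the coefficients
of $y^{\bn}$ in $\bF^{\DT}_k$ and $\bF_k$ agree. The same argument applies to $Q$ in
each dimension vector over $\bn$. Hence the coefficient of $y^{\bn}$ in
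$\bF^{\DT}_k-\pi(F_k^{\DT})$ is $\Delta(A',B')\neq0$, and Lemma \ref{lem:DTred}
finishes the proof.
\end{proof}

\begin{eg}\label{eg:markovDT}
Take the cubic potential of Example \ref{eg:markov}, with $\bn=(1,1,1)$ and
$\zeta=(2,-1,-1)$. A module of dimension $\bn$ is semistable exactly when it is
stable, and exactly when $a\ne0$ and $b\ne0$. The moduli space is therefore
$\Crit(f)\subset\cH$.

The relations force $c=0$, leaving the two points found earlier. In the chart
$a_+=b_-=1$ we have $f=\frac12(c_+b_++c_-a_-)$, so the first point is reduced. The
second is symmetric. Hence $\DT^{\bn}_{\bQ,\bW}(\mu)=2$.

A dimension vector of $Q$ over $\bn$ is supported on one face of the octahedron.
There the relation $ba=0$ excludes semistable modules. So every term on the right
side of \eqref{eq:DT} is $0$.
\end{eg}

\end{document}
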